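\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\oM{\overline{\mathcal{M}}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\sP{\mathsf{P}}
\def\sH{\mathsf{H}}
\def\sB{\mathsf{B}}
\def\sJ{\mathsf{J}}
\def\sC{\mathsf{C}}
\def\fR{\mathfrak{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Pixton's relations via empty strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

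\begin{abstract}
Politopoulos and Sauvaget obtained tautological relations on the moduli space of stable curves from the fact that a holomorphic differential in genus $g$ cannot have $2g-1$ zeros. They asked whether these Hodge relations are Pixton--Faber--Zagier (PFZ) relations, and which PFZ relations they recover. We answer both questions. Every Hodge relation is a PFZ relation. Modulo the PFZ relations of smaller genus and the vanishing of $\lambda_k$ for $k>g$, the Hodge relations of genus $g$ are equivalent to the PFZ relations of genus $g$ and degree at most $g$. If poles are allowed, then the classes of strata with too many zeros generate exactly the PFZ relations, in every genus and degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological relations}

All spaces are defined over $\CC$, and Chow rings have rational coefficients. The tautological ring $R^*(\oM_{g,n})$ is a quotient of the \emph{strata algebra} $\cS_{g,n}$, which is spanned by stable graphs decorated with $\kappa$ and $\psi$ classes~\cite{GraPan,Pix}. A \emph{tautological relation} is an element of the kernel. We write $\pi$ for a forgetful morphism and $\zeta_\Gamma$ for the gluing morphism of a stable graph $\Gamma$.

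We take the classical relations of genus $0$ for granted, so a vertex of genus $0$ is decorated by a Chow class of $\oM_{0,m}$. At the other vertices we put no bound on the degree of the decoration. Imposing the usual bound amounts to passing to a quotient.

\begin{definition}
A \emph{closed system} is a family of homogeneous ideals $\sJ_{g,n}\subset\cS_{g,n}$ which is stable under permutations of the markings, under $\pi_*$ and $\pi^*$, and under $\zeta_{\Gamma*}$ (applied to an element of $\sJ$ at one vertex and arbitrary classes at the others).
\end{definition}

None of these operations lowers the genus. Let $A\in\{0,1\}^n$ have sum $|A|$, and suppose that
\begin{equation}\label{eq:K}
K=\tfrac12\,(3d-g+1-|A|)
\end{equation}
is a positive integer. Pixton~\cite{Pix} wrote down a class $\cR^d_{g,A}\in \cS^d_{g,n}$, recalled in Section~\ref{ssec:cubic}. It vanishes in cohomology by~\cite{PanPixZvo} and in the Chow ring by~\cite{Jan1}. These classes generate the closed system $\sP$ of \emph{PFZ relations}.

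Pixton conjectured that $\sP$ contains every tautological relation. Counterexamples have recently been announced, in very large genus~\cite{OAI} and in the cohomology of $\oM_{2,14}$~\cite{CKPPPS}. So a relation coming from geometry can no longer be presumed to lie in $\sP$, and it is natural to ask what geometry $\sP$ describes.

\subsection{Hodge relations}

Let $\Lambda(\xi)=\xi^g+\lambda_1\xi^{g-1}+\cdots$ be the Hodge polynomial, and let $Z=(z_1,\ldots,z_n)$ be a vector of non-negative integers. Using the recursion of~\cite{Sau}, Politopoulos and Sauvaget~\cite{PolSau} define a polynomial $\alpha(g,Z)$ in $\xi$. Modulo $\Lambda(\xi)$, it is the class in the projectivized Hodge bundle of the closure of the locus of differentials with zeros of orders $Z$. This locus is empty if $|Z|=2g-1$. The coefficients of the remainder of $\alpha(g,Z)$ modulo $\Lambda(\xi)$ are then relations, called the \emph{Hodge relations} of genus $g$. Their lift to $\cS_{g,n}$ is made precise in Section~\ref{ssec:prop}. We denote by $\sH_g$ the closed system that they generate.

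In~\cite{PolSau} these relations serve to express $\lambda_{g-i}$ with graphs having at most $i$ loops. Two questions are left open there: whether the Hodge relations lie in $\sP$, and if so, how much of $\sP$ they give. We answer both.

\begin{theorem}\label{th:in}
Every Hodge relation is a PFZ relation.
\end{theorem}

Mumford's formula~\cite{Mum} lifts every $\lambda_k$ to $\cS_{g,n}$. Let $\sB_g$ be the closed system generated by the PFZ relations of genus smaller than $g$ and by the classes $\lambda_k\in\cS_{g,n}$ with $k>g$. It is contained in $\sP$ (Corollary~\ref{cor:lambda}).

\begin{theorem}\label{th:part}
For all $g\geq1$, the closed system $\sH_g+\sB_g$ is generated by $\sB_g$ and the relations $\cR^d_{g,A}$ with $d\leq g$. It contains $\sP^d_{g,n}$ for all $n$ and all $d\leq g$. It does not contain $\sP^{g+1}_{g,2g+2}$.
\end{theorem}

The missing relations appear on the boundary in higher genus. Let $\iota:\oM_{g,n+1}\to\oM_{g+1,n}$ be the morphism attaching a fixed elliptic curve at the last marking.

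\begin{theorem}\label{th:iota}
The system $\sP$ is the smallest closed system which contains the Hodge relations of all genera and is stable under $\iota^*$.
\end{theorem}

\subsection{Strata of meromorphic differentials}

The same recursion applies to differentials with prescribed poles and conditions on the residues. For each type $\tau$ of such differentials it produces a series $\sigma(\tau)$ in $\xi^{-1}$, with coefficients in the strata algebra, which lifts the Segre series of the closure of the stratum (Section~\ref{sec:strata}). A type on a connected curve is \emph{overfull} if the prescribed orders add up to more than $2g-2$. The stratum is then empty. Our main result is that the PFZ relations are exactly the consequences of this fact.

\begin{theorem}\label{th:main}
The closed system generated by the coefficients of $\sigma(\tau)$, for all connected overfull types $\tau$, is equal to $\sP$. The overfull types whose poles are double and have no residue already generate $\sP$.
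\end{theorem}

In particular we obtain a new proof of Janda's theorem that the PFZ relations hold in the Chow ring. It uses neither virtual classes nor the classification of semi-simple cohomological field theories.

\subsection{Relation to earlier work}

On curves with rational tails, the Hodge relations are among the relations of Faber~\cite{Fab}. The closest comparison theorem is due to Janda~\cite{Jan2}: the relations given by the cancellation of poles in a generically semi-simple cohomological field theory are PFZ relations. His method was applied to the double ramification relations in~\cite{ClaJan}, to the vanishing of $\lambda_k$ for $k>g$ in~\cite{JanWan}, and to the negative $r$-spin relations in~\cite{GenJan}. It does not apply directly to the Hodge relations, which come from a recursion over level graphs with a global residue condition.

We solve this recursion by a Birkhoff factorization, in the manner of Connes and Kreimer~\cite{ConKre}. The class to be factorized is the graph sum~\cite{Giv,Eyn,DOSS} of the function $qy-\xi\log y$. We deform this function to
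$$x=\tfrac12\,ty^2+qy-\xi\log y .$$
A second critical point comes in from infinity, and we show that it does not affect the negative factor. The two critical points collide when $q^2+4t\xi=0$. The resulting poles are PFZ relations (Lemma~\ref{lem:collision}, which is Janda's argument in our setting). On the other hand, the exponent of $q$ at $t=0$ is the number of unmarked zeros of the differential. So an overfull type can contribute only through these poles. Conversely, the Hodge relations give enough vanishing at $q=\infty$ to force the poles to disappear.

\section{Inductive computation of Segre classes of strata}\label{sec:strata}

\subsection{Strata algebra}

Products, push-forwards and pull-backs in $\cS$ are defined by the usual rules and satisfy the usual formulas~\cite{GraPan,Pix}. We allow sums with one term in each degree $d$. In genus $g$ we put $\Lambda=\sum_{k\geq0}\lambda_k\xi^{g-k}$, where $\lambda_k$ is given by Mumford's formula. This series is compatible with $\pi^*$, it equals $1$ in genus $0$, and $\zeta_\Gamma^*\Lambda=\xi^{h^1(\Gamma)}\prod_v\Lambda_v$.

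A series is \emph{positive} if it involves only powers $\xi^k$ with $k\geq0$, and \emph{negative} if it involves only powers with $k<0$. We write $[F]_+$ and $[F]_-$ for the two parts of $F$, and $\Res F$ for the coefficient of $\xi^{-1}$.

\subsection{Generalized strata}

A \emph{type} $\tau$ consists of the following data:
\begin{itemize}
\item A finite set of vertices $v$, each with a genus $g_v$ and $n_v$ legs, such that $2g_v-2+n_v>0$.
\item A non-zero integer label $a$ on each leg. The differential will have order $a-1$ there. The leg is a \emph{zero} if $a>0$ and a \emph{pole} if $a<0$.
\item A space $\fR$ of vectors of residues at the poles. It is cut out by the residue theorem at each vertex and by the vanishing of the sums of the residues over some disjoint sets of poles.
\end{itemize}
We put $\oM_\tau=\prod\oM_{g_v,n_v}$ and $\cS(\tau)=\bigotimes\cS_{g_v,n_v}$. Let $\sP(\tau)$ be spanned by the tensors with a factor in $\sP$. The number of \emph{free zeros} of a vertex is $c(v)=2g_v-2-\sum(a-1)$, where the sum is over its legs. A vertex is \emph{overfull} if $c(v)<0$, and a type is overfull if one of its vertices is. We also set
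\begin{gather*}
\chi(\tau)=\sum_v(2g_v-2+n_v),\qquad \nu(\tau)=\#\{\text{poles}\}-\#\{\text{vertices}\}-\dim\fR,\\
\deg(\tau)=\sum_{a>0}(a-1)+\sum_{a<0}a-\sum_vg_v-\dim\fR .
\end{gather*}

Let $\EE_\tau\to\oM_\tau$ be the vector bundle of differentials with a pole of order at most $1-a$ at each pole of $\tau$, and with residues in $\fR$. Let $X(\tau)\subset\PP\EE_\tau$ be the closure of the locus where the curve is smooth and the differential is non-zero on each component, with order exactly $a-1$ at each leg. By a count of period coordinates, the free zeros are simple on a dense open subset of $X(\tau)$. If $\tau$ is overfull then $X(\tau)$ is empty.

\subsection{Level graphs}

A \emph{bi-colored graph} $\Gamma$ of $\tau$ consists of a stable graph for each vertex of $\tau$, a partition of all their vertices into an upper and a lower level, and an integer $k_e>0$ for each edge. Every edge must join the two levels. Either level may be empty. We label the upper half of $e$ by $k_e$ and the lower half by $-k_e$.

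Let $\fR_\Gamma$ be the space of assignments of residues to the poles and half-edges which are opposite across each edge, satisfy the residue theorem at each vertex, and lie in $\fR$ on the poles. Let $\fR^\bot$ be its projection to the lower poles and half-edges, and let $\fR^\top$ be the kernel of this projection. This is the global residue condition, and it makes the two levels into types $\tau^\bot$ and $\tau^\top$ (see~\cite[Section~4]{CMZ}). We have $\dim\fR_\Gamma=\dim\fR+h^1(\Gamma)$. It follows that $\chi$, $\nu$ and $\sum_vc(v)$ are additive over the two levels, and that $\deg\tau=\deg\tau^\bot+\deg\tau^\top+|E(\Gamma)|$.

A \emph{function} $f$ assigns to each type, compatibly with isomorphisms, an element of
$$\prod_d\cS^d(\tau)\otimes\QQ[q^{\pm1},\xi^{\pm1}](\!(t)\!).$$
The variables $q$ and $t$ will be used from Section~\ref{sec:deform} on. We define
$$
(f*h)(\tau)=\sum_\Gamma\frac{\prod_ek_e}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\big(f(\tau^\bot)\otimes h(\tau^\top)\big),
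$$
where the sum is over bi-colored graphs. The unit $\mathbf 1$ is supported on the empty type. This product is associative. Indeed, both ways of multiplying three functions give the sum over graphs with three levels, whose residue spaces are the graded pieces of $\fR_\Gamma$ filtered by level.

We give $\xi,q,t$ the degrees $1,0,-1$, and call $f$ \emph{homogeneous} if $f(\tau)$ has total degree $\deg\tau$. If $f$ is positive and homogeneous (possibly up to a fixed shift), then $f(\tau^\bot)$ tends to $0$ $t$-adically as $\sum k_e$ grows. So $f*h$ converges when $h$ has no negative powers of $t$, and it is a finite sum when $f$ does not depend on $t$.

We will also use functions on types with a distinguished leg or vertex. In the product of such a function with an ordinary one, we sum over the graphs in which the distinguished leg or vertex lies on the level of the former.

\begin{lemma}\label{lem:birkhoff}
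Let $f$ be homogeneous, without negative powers of $t$, and with $f(\emptyset)=1$.
\begin{enumerate}
\item There is a unique factorization $f=f_+*f_-$ into functions with the same three properties, such that $f_+$ is positive and $f_--\mathbf 1$ is negative.
\item If $f$ is multiplicative for disjoint unions of types (with the direct sum of the residue spaces), then so are $f_+$ and $f_-$.
\item Let $h,h'$ be functions equal to $1$ on the empty type. If $Y$ is positive, $N$ is negative, and $Y*h+h'*N=0$, then $Y=N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\chi(\tau)$. The value $(f_+*f_-)(\tau)$ is $f_+(\tau)+f_-(\tau)$ plus terms involving smaller types, which gives (1). A bi-colored graph of a disjoint union is a pair of bi-colored graphs, and products of positive (or negative) series are positive (or negative). This gives (2). In (3) the equation reduces inductively to $Y(\tau)+N(\tau)=0$.
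\end{proof}

\subsection{The series $\sigma$}

For $a>0$ put $\gamma_a(\psi)=\prod_{j=1}^{a-1}(\xi+j\psi)$ and $\gamma_{-a}(\psi)=\prod_{j=1}^a(\xi-j\psi)^{-1}$.

\begin{definition}
Let
$$\varphi(\tau)=\xi^{-\dim\fR}\prod_v\Lambda_v^{-1}\prod_{\text{legs }i}\gamma_{a_i}(\psi_i),$$
and let $\varphi=U*\sigma$ be the factorization of Lemma~\ref{lem:birkhoff}.
\end{definition}

In closed form, with $\bar\varphi=\varphi-\mathbf 1$, we have
$$\sigma=\mathbf 1+[\bar\varphi]_--\big[[\bar\varphi]_+*\bar\varphi\big]_-+\big[[[\bar\varphi]_+*\bar\varphi]_+*\bar\varphi\big]_--\cdots,$$
and the sum is finite on each type. We now check that $\sigma$ solves Sauvaget's recursion. If $i$ is a zero of $\tau$, then $\tau+e_i$ is obtained by adding $1$ to $a_i$.

\begin{proposition}\label{pr:rec}
Suppose that all zeros of $\tau$ have label $1$. Then $\sigma(\tau)=0$ if $\tau$ has a rational vertex without poles, and $\sigma(\tau)=\varphi(\tau)$ otherwise. For every type and every zero $i$ we have
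\begin{equation}\label{eq:rec}
\sigma(\tau+e_i)=(\xi+a_i\psi_i)\,\sigma(\tau)-\sum_{\Gamma:\ i\in\tau^\bot}\frac{\prod_ek_e}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\big(\Res\sigma(\tau^\bot)\otimes\sigma(\tau^\top)\big).
\end{equation}
\end{proposition}

\begin{proof}
If all zeros of $\tau$ have label $1$, then the same holds for every $\tau^\bot$. On such types, the equation $\varphi=U*\sigma$ is solved by the stated values of $\sigma$, with $U(\tau)=1$ if all vertices are rational without poles and $U(\tau)=0$ otherwise.

Put $(Df)(\tau,i)=f(\tau+e_i)-(\xi+a_i\psi_i)f(\tau)$ and $\beta(\tau,i)=\Res\sigma(\tau)$. Then $D$ is a derivation for $*$, and $D\varphi=0$. Hence
$$(DU-U*\beta)*\sigma+U*(D\sigma+\beta*\sigma)=0.$$
The first bracket is positive. The second is negative, since its terms in $\xi^0$ cancel. So it vanishes by Lemma~\ref{lem:birkhoff}(3), and this is~\eqref{eq:rec}.
\end{proof}

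\begin{proposition}\label{pr:geom}
Let $f:\PP\EE_\tau\to\oM_\tau$ be the projection and let $H=c_1(\mathcal O(1))$. For $\tau\neq\emptyset$, the image of $\sigma(\tau)$ in the Chow ring is $\sum_{m\geq0}\xi^{-m-1}f_*(H^m[X(\tau)])$.
\end{proposition}

This is the main theorem of~\cite{Sau}, except that the poles are compactified there by a cone instead of the bundle $\EE_\tau$. We derive the present form from the multi-scale compactification.

\begin{proof}
If all zeros have label $1$, then $X(\tau)$ is empty or equal to $\PP\EE_\tau$, and $\varphi(\tau)$ is the Segre series of $\EE_\tau$. It remains to prove~\eqref{eq:rec} for the Segre series. The leading coefficient of the differential at $i$ is a section $s$ of a line bundle of class $H+a_i\psi_i$ on $X(\tau)$. We must compute its divisor.

Mark the free zeros, and let $\widetilde X$ be the projectivized space of multi-scale differentials of the resulting stratum~\cite{BCGGM,CMZ}. Rescaling the differential at the highest level which has a component surviving in $\oM_\tau$ gives a morphism $\widetilde X\to X(\tau)$ of degree $\prod c(v)!$. The section $s$ can vanish only along divisors $D_\Gamma$ with two levels. We use two facts from~\cite[Section~4 and Proposition~8.1]{CMZ}, where $\ell_\Gamma=\operatorname{lcm}(k_e)$. On $\widetilde X$, the leading coefficient at $i$ vanishes along $D_\Gamma$ to order $\ell_\Gamma$ if $i$ is on the lower level, and not otherwise. Moreover, $\ell_\Gamma[D_\Gamma]$ pushes forward to $\prod k_e/|\Aut\Gamma|$ times the product of the projectivized strata of the two levels. Call a vertex unstable if it is so without its free zeros. There are three cases.

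\emph{Some lower vertex $v$ is unstable.} It carries at least two zeros, so its differential can be deformed with fixed residues. Hence $D_\Gamma$ is contracted in $X(\tau)$ unless $v$ is the only lower vertex. In that case $s$ vanishes only if $i$ lies on $v$, and then $D_\Gamma$ is contracted unless $v$ has exactly one free zero. These divisors give $X(\tau+e_i)$. Forgetting the free zero twists the cotangent line at $i$ by $-D_\Gamma$, so the multiplicity is $(a_i+1)-a_i=1$.

\emph{Only upper vertices are unstable.} Such a vertex has one pole and one edge, so it has no residue and can be rescaled independently. If there is also a stable upper vertex, then $D_\Gamma$ is contracted. If there is none, then the image in $\PP\EE_\tau$ is the lower differential, and $s$ does not vanish.

\emph{All vertices are stable.} These divisors give the terms of~\eqref{eq:rec} with $\tau^\top\neq\emptyset$.

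The term with $\tau^\top=\emptyset$ comes from the identity $H/(\xi-H)=\xi/(\xi-H)-1$.
\end{proof}

\subsection{Properties of $\sigma$}\label{ssec:prop}

We write $\sigma(g,Z)$ for the value of $\sigma$ on the connected type with labels $a_i=z_i+1>0$. In genus $0$ the series $\varphi$ is positive on such types. So, by induction and multiplicativity, $\sigma$ vanishes on every type without poles that has a rational vertex.

The algorithm defining $\alpha$ in~\cite[Section~2.5]{PolSau} is~\eqref{eq:rec} for types without poles, multiplied by $\prod\Lambda_v$, with the term $\tau^\top=\emptyset$ removed. (Graphs with lower vertices in two connected components contribute $0$ by multiplicativity.) Removing this term changes only the positive part of $\alpha/\Lambda$. So the remainder of $\alpha(g,Z)$ is $\Lambda\,\sigma(g,Z)$, and its coefficients generate the same ideal as those of $\sigma(g,Z)$.

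We therefore take the coefficients of $\sigma(g,Z)$ with $|Z|=2g-1$ as the Hodge relations in $\cS_{g,n}$. This fixes two points that are implicit in~\cite{PolSau}: an upper level with a rational vertex counts for $0$, and the classes of the lower levels are expanded by the same recursion. In~\cite{PolSau} one also omits some graphs with an overfull vertex, and one sets $\lambda_k=0$ for $k>g$. These two conventions do not affect our theorems (Remark~\ref{rem:conv}).

For $I\subset\{1,\ldots,n\}$, let $Z_I$ be obtained by replacing the entries indexed by $I$ with their sum $z_I$. Let $j_{I*}$ attach the fundamental class of a rational tail carrying $I$.

\begin{lemma}\label{lem:prop}
Let $g\geq1$.
\begin{enumerate}
\item Up to the terms of~\eqref{eq:rec} in which all vertices have genus smaller than $g$, we have
\begin{equation}\label{eq:rt}
\sigma(g,Z+e_i)=\big[(\xi+(z_i+1)\psi_i)\sigma(g,Z)\big]_--\sum_{I\ni i,\ |I|\geq2}(z_I+1)\,j_{I*}\sigma(g,Z_I).
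\end{equation}
\item The series $\Lambda\,\sigma(g,Z)$ is positive modulo the closed system generated by the $\lambda_k\in\cS_{g',n}$ with $g'\leq g$ and $k>g'$.
\item We have $\sigma(g,(Z,0))=\pi^*\sigma(g,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a non-zero term of~\eqref{eq:rec} with $\tau^\top\neq\emptyset$ and with a vertex of genus $g$. This vertex must be the only upper one, and the lower vertices are rational tails. There is only one tail, because a product of two negative series has no term in $\xi^{-1}$. By Proposition~\ref{pr:geom}, its $\Res\sigma$ is $1$ if $c(v)=0$ and $0$ otherwise. This proves (1). Multiplying~\eqref{eq:rec} by $\prod\Lambda_v$ proves (2) by induction.

For a type with a distinguished leg labelled $1$, put $(Df)(\tau)=f(\tau)-\pi^*f(\tau\setminus\text{leg})$, where the second term is $0$ if $\tau\setminus\text{leg}$ is unstable. This is a derivation. Let $\rho_\pm$ be equal to $[\varphi]_\pm$ on the types made of one trivalent rational vertex, and to $0$ elsewhere. Then $D\varphi=\rho_+*\varphi+\varphi*\rho_-$. This follows from the comparison of $\psi_i$ with $\pi^*\psi_i$ and from the telescoping sums
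$$\frac{\gamma_a-\xi^{a-1}}{\psi}=\sum_{0<k<a}k\,\xi^{a-1-k}\gamma_k,\qquad \frac{\gamma_{-a}-\xi^{-a}}{\psi}=\sum_{0<k\leq a}k\,\xi^{k-1-a}\gamma_{-k}.$$
Lemma~\ref{lem:birkhoff}(3), applied to $DU-\rho_+*U$ and $D\sigma-\sigma*\rho_-$, gives $D\sigma=\sigma*\rho_-$. This vanishes on types without poles.
\end{proof}

\section{Graph sums and PFZ relations}

\subsection{Graph sums}

Let $x(y)$ be a holomorphic function, defined up to a constant near each point of a finite set $\sC$ of non-degenerate critical points. Let $\theta$ be a $1$-form which does not vanish on $\sC$. Let $B$ be a symmetric bi-differential equal to $dy\,d\tilde y/(y-\tilde y)^2$ up to a holomorphic term. Unless stated otherwise we take $\theta=dy$ and no holomorphic term, and we identify a function $f$ with $f\,dy$.

Near $p\in\sC$ write $x=x(p)+u^2/2$. For a form $f=\sum f_ku^kdu$ we put $\la f\ra_p(z)=\sum(2k-1)!!\,f_{2k}z^k$. This is the formal expansion of $(2\pi z)^{-1/2}\int e^{-(x-x(p))/z}f$, and
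\begin{equation}\label{eq:parts}
\la F\,dx\ra_p=z\,\la dF\ra_p .
\end{equation}
We allow the coefficients of $f$ to be power series in $z$. Let $E_{pp'}(z,w)$ be the transform of $B$ in both variables, after subtracting $du\,d\tilde u/(u-\tilde u)^2$ if $p=p'$. Write $\la\theta\ra_p=\vartheta_p\exp(\sum_{k\geq1}s_{p,k}z^k)$. Following~\cite{Giv,Eyn,DOSS}, we define
$$
\Omega_g(f_1,\ldots,f_n)=\sum_\Gamma\sum_{p:V(\Gamma)\to\sC}\frac{\zeta_{\Gamma*}}{|\Aut\Gamma|}\Big(\prod_v\frac{e^{-\sum_k s_{p(v),k}\kappa_k}}{\vartheta_{p(v)}^{2g_v-2+n_v}}\prod_i\la f_i\ra(\psi_i)\prod_eE(\psi_e',\psi_e'')\Big).
$$
Here $\Gamma$ runs over stable graphs, and each half-edge uses the point $p(v)$ of its vertex. The result does not depend on the signs of the coordinates $u$. We denote its part of degree $d$ by $\Omega_g^d$. We will use three rules.
\begin{itemize}
\item[(S)] Multiplying $x$ by $r$ and $\theta$ by $r'$ multiplies $\Omega^d_g$ by $r^{g-1-d}\,r'^{\,2-2g-n}$.
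\item[(B)] Adding a holomorphic term $\beta$ to $B$ replaces $\Omega$ by the sum over stable graphs with $\Omega$ at the vertices and $\beta$ at the edges.
\item[(T)] If $\theta'/\theta$ is close to $1$ on $\sC$, then replacing $\theta$ by $\theta'$ gives $\sum_m\frac1{m!}\pi_{m*}\Omega_g(f_1,\ldots,f_n,T,\ldots,T)$, where $T=z(\theta-\theta')$ and $\pi_m$ forgets the $m$ new points. In each degree the series converges locally uniformly.
\end{itemize}
The first two are immediate. The third is the usual formula expressing $\kappa$ classes as push-forwards of $\psi$ classes, applied at each vertex.

For the standard $B$ we have
\begin{equation}\label{eq:edge}
(z+w)E_{pp'}=\delta_{pp'}-\la b\ra_{pp'},\qquad b(y,\tilde y)=\frac{x'(y)-x'(\tilde y)}{y-\tilde y}.
\end{equation}
To see this, write the form defining $E_{pp'}$ as $d\tilde d\log(y-\tilde y)$, or as $d\tilde d\log\frac{y-\tilde y}{u-\tilde u}$ if $p=p'$, and apply~\eqref{eq:parts} in each variable.

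Take for example $x=qy-\xi\log y$, and put $\epsilon_a=y^{a-1}$. By Stirling's formula, $\la1\ra=\xi^{1/2}q^{-1}G(z/\xi)$ with $G(z)=\exp\sum_k\frac{B_{2k}}{2k(2k-1)}z^{2k-1}$. By~\eqref{eq:parts} we have $q\la\epsilon_{a+1}\ra=(\xi+az)\la\epsilon_a\ra$. Since $b=\xi\,\epsilon_0\otimes\epsilon_0$, we get $(z+w)E=1-G(z/\xi)G(w/\xi)$. Comparing with Mumford's formula gives
\begin{equation}\label{eq:lambert}
\Omega_g(\epsilon_{a_1},\ldots,\epsilon_{a_n})=q^{c}\,\xi^{1-\#\{\text{poles}\}}\,\Lambda^{-1}\prod_i\gamma_{a_i}(\psi_i),
\end{equation}
where $c$ is the number of free zeros.

\subsection{Variation of the function}

Suppose that $x'$ is rational and that $\sC$ is the set of all its zeros. Let $x$ depend on a parameter, and denote derivatives in this parameter by a dot. Put $h=\dot x$ and $Lf=\partial_y(fh/x')_{\rm reg}$, where the subscript means that the polar parts at $\sC$ are removed. The next lemma is a version of the Rauch variational formula in the strata algebra.

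\begin{lemma}\label{lem:var}
Suppose that $\dot b=(L\otimes1+1\otimes L)b$. For rational functions $f_i$ independent of the parameter, we have
$$\pi_*\Omega_g(f_1,\ldots,f_n,h)=\dot\Omega_g(f_1,\ldots,f_n)+\sum_i\Omega_g(f_1,\ldots,Lf_i,\ldots,f_n).$$
\end{lemma}

\begin{proof}
The derivative of $\la f\ra_p$ is $-z^{-1}\la(h-h(p))f\ra_p$. Suppose first that the last leg lies on a vertex which remains stable. As $\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$, we have to push forward $r(\psi_{n+1})$ times a monomial in the other $\psi$ classes, where $r=\la h\ra_p/\la1\ra_p=h(p)+\sum_{k\geq1}r_kz^k$. The terms with $k\geq1$ give the factor $\sum r_k\kappa_{k-1}$, which is the logarithmic derivative of the vertex factor. The term $h(p)$ lowers the exponent of one $\psi$ class.

We add to these last terms the graphs in which the last leg lies on a trivalent rational vertex. The total effect on a leg factor $F=(F_p)$ is
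$$(\mathsf TF)_p=h(p)\frac{F_p(z)-F_p(0)}z+\sum_{p'}h(p')F_{p'}(0)E_{p'p}(0,z).$$
By~\eqref{eq:edge},
$$z\,\mathsf T\la f\ra=h(p)\la f\ra-\Big\la x'\sum_{p'}\frac{(fh/x'')(p')}{y-p'}\Big\ra=-\la(h-h(p))f\ra+\la x'\,(fh/x')_{\rm reg}\ra .$$
So by~\eqref{eq:parts}, $\mathsf T\la f\ra$ is the derivative of $\la f\ra$ plus $\la Lf\ra$. The total effect on an edge factor is
\begin{multline*}
\widetilde E_{pp'}=h(p)\frac{E_{pp'}(z,w)-E_{pp'}(0,w)}z+h(p')\frac{E_{pp'}(z,w)-E_{pp'}(z,0)}w\\
+\sum_{p''}h(p'')E_{pp''}(z,0)E_{p''p'}(0,w).
\end{multline*}
Expanding both sides shows that $(z+w)\widetilde E=(\mathsf T\otimes1+1\otimes\mathsf T)\big((z+w)E-\delta\big)$. By~\eqref{eq:edge} and the hypothesis on $\dot b$, this is the derivative of $-\la b\ra$. Thus $\widetilde E=\dot E$.
\end{proof}

\subsection{The cubic}\label{ssec:cubic}

Let $x=y^3/3-\varepsilon y$, so that $b=y+\tilde y$. Then
$$\la1\ra_p=(2p)^{-1/2}\sum_m\frac{(6m)!}{(2m)!\,(3m)!}\Big(\frac z{576p^3}\Big)^m,$$
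and $\la y\ra_p$ is $p$ times the same series with the extra factor $\frac{1+6m}{1-6m}$. So $\Omega$ is the $3$-spin graph sum of~\cite{PanPixZvo}. Up to a non-zero rational constant, the class $\cR^d_{g,A}$ is defined by
$$\Omega_g^d(y^{A_1},\ldots,y^{A_n})=\varepsilon^{-K}\,\cR^d_{g,A},$$
with $K$ as in~\eqref{eq:K}. The left-hand side is $0$ if $K$ is not an integer. The graph sum is a cohomological field theory with unit~\cite[Section~2]{PanPixZvo}: the pull-back $\pi^*$ inserts $1$, and the pull-back along a gluing morphism inserts $b$ at the node.

The next lemma follows from~\cite[Proposition~1]{Pix}. We include the argument.

\begin{lemma}\label{lem:P}
The system $\sP$ is stable under pull-back along gluing morphisms. The space $\sP^d_{g,n}$ lies in the closed system generated by the relations $\cR^{d'}_{g',A}$ with $g'\leq g$ and $d'\leq d$.
\end{lemma}

\begin{proof}
Consider the classes $\pi_{m*}(\prod\psi_i^{k_i}\,\cR^{d'}_{g',A})$ with $k_i\geq1$ at each forgotten point. They have degree at least $d'$. Let $\sP^\circ$ be the span of their push-forwards along gluing morphisms, with arbitrary classes at the other vertices. The unit and gluing properties show that $\sP^\circ$ is stable under both kinds of pull-back and under multiplication by $\psi$ and $\kappa$ classes. So it is an ideal.

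To prove that $\sP^\circ=\sP$, it remains to treat a forgotten point with $k_i=0$. We forget this point first. By~\eqref{eq:parts}, an insertion in $\QQ[\varepsilon,z,y]$ is equivalent to one without $z$, and also to one of degree at most $1$ in $y$. Lemma~\ref{lem:var} applies to $h=1$ and $h=y$, since $\dot b=0$ and $L1=Ly=0$. It expresses the result through similar classes with fewer forgotten points, and we conclude by induction.
\end{proof}

\subsection{Collision of critical points}

\begin{lemma}\label{lem:collision}
Let $x,\theta,B,f_1,\ldots,f_n$ be defined near a point $y_0$ and depend holomorphically on a parameter $s$. Suppose that $\sC$ consists of two points which collide at $y_0$ when $s=0$, and that $x'''$, $\partial_sx'$ and $\theta$ do not vanish there.
\begin{enumerate}
\item The class $\Omega^d_g(f_1,\ldots,f_n)$ is meromorphic at $s=0$, with polar part in $\sP\otimes\CC$.
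\item Suppose that, for $s=0$, the form $f_i$ vanishes at $y_0$ to order exactly $A_i\in\{0,1\}$, and that $K$ is a positive integer. Then $\Omega^d_g(f_1,\ldots,f_n)=Cs^{-K}\cR^d_{g,A}+O(s^{1-K})$ with $C\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cubic is the versal deformation of $y^3$. So after changing coordinates we may assume that $x=y^3/3-\varepsilon y$ and $s=\varepsilon$. By (S) we may assume that $\theta=(1+O(y))dy$.

Substitute $y=\varepsilon^{1/2}Y$. After division by powers of $\varepsilon^{1/2}$, the data converge to $Y^3/3-Y$, the standard $\theta$ and $B$, and multiples of powers of $Y$. By (S), the class is meromorphic and (2) holds.

By Weierstrass division and~\eqref{eq:parts}, every holomorphic form can be replaced by a combination of $dy$ and $y\,dy$ whose coefficients are power series in $z$, holomorphic in $\varepsilon$. This proves (1) for the standard $\theta$ and $B$. Rule (B) extends it to all $B$. Rule (T) then extends it to all $\theta$, because the series converges uniformly on a small circle around $\varepsilon=0$.
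\end{proof}

\begin{corollary}[cf.~\cite{JanWan}]\label{cor:lambda}
For $k>g$, the class $\lambda_k$ lies in $\sP_{g,n}$.
\end{corollary}

\begin{proof}
It is enough to treat $n=1$. Take $x=y+s/y-\xi\log y$ and $\theta=dy/y$. For $s\neq0$, the class $\Omega^d_g(dy)$ is a polynomial in $\xi$ modulo $\sP$, by Lemma~\ref{lem:collision}. Let $s$ tend to $0$ with $|\xi|=1$. Use the coordinate $s/y$ at the critical point which tends to $0$. The vertices at this point and the edges between them stay bounded. A leg at this point, or an edge joining the two points, is $O(s)$. So only the other point contributes to the limit. By~\eqref{eq:lambert} the limit is $\xi^{2g}/\Lambda=\sum(-1)^k\lambda_k\xi^{g-k}$.
\end{proof}

Thus $\sB_g\subset\sP$. By Lemma~\ref{lem:P}, the part of $\sB_g$ in genus $g$ is the sum of the ideal $(\lambda_k)_{k>g}$ and of the span of the classes $\zeta_{\Gamma*}(\cdots)$ with a PFZ relation at a vertex of genus smaller than $g$.

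\section{Deformation of the Segre classes}\label{sec:deform}

\subsection{Two critical points}

From now on we take
$$x=\tfrac12\,ty^2+qy-\xi\log y,\qquad Q=yx'=ty^2+qy-\xi .$$
For $|4t\xi|<|q|^2$, the polynomial $Q$ has an inner root $\xi/q+O(t)$ and an outer root $-q/t+O(\xi)$, of larger modulus. We define three functions $W$, $O$ and $I$. Each assigns to $\tau$ the product over its vertices of the classes $\Omega_{g_v}(\epsilon_{a_1},\epsilon_{a_2},\ldots)$, expanded in $t$. The set $\sC$ consists of both roots for $W$, of the outer root for $O$, and of the inner root for $I$.

Scaling $x$ and $y$ shows that, on a connected type with $c$ free zeros, the part of degree $d$ of these functions involves only the monomials $q^it^j\xi^k$ with
\begin{equation}\label{eq:hom}
i+2j=c,\qquad i+j+k=g-1-d.
\end{equation}
The function $I$ is regular at $t=0$, where it is given by~\eqref{eq:lambert}. The function $O$ is regular at $\xi=0$, so it is positive. Moreover
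\begin{equation}\label{eq:sew}
W=O*I.
\end{equation}
Indeed, in the graph sum for $W$ we contract the edges whose two ends use the same root. On the remaining edges, with $y$ near the outer root and $\tilde y$ near the inner one, we expand $(y-\tilde y)^{-2}=\sum_{k>0}k\,\epsilon_{-k}(y)\,\epsilon_k(\tilde y)$.

We now bring in the residue conditions. On a connected type without poles, let $O^0$ be the value of $O$ at $\xi=0$. It is the graph sum of $ty^2/2+qy$, so it is a polynomial in $q$. Let $W^\flat$ and $O^\flat$ be obtained from $W$ and $O$ by subtracting $O^0$ from the factor of each vertex without poles. A lower vertex without poles has no edges, so $W^\flat=O^\flat*I$. Put
$$\widehat W=\xi^\nu W^\flat,\qquad\widehat O=\xi^\nu O^\flat,\qquad\widehat I=\xi^\nu I.$$
These functions are homogeneous by~\eqref{eq:hom}, and $\widehat W=\widehat O*\widehat I$ because $\nu$ is additive. The function $\widehat O$ is positive, because $-\nu$ is at most the number of vertices without poles.

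We denote the factorization of $\widehat I$ by $\widehat I_+*\sigma_t$, and we put $U_t=\widehat O*\widehat I_+$. Then $U_t$ is positive, and
\begin{equation}\label{eq:fact}
\widehat W=U_t*\sigma_t,\qquad \sigma_t(\tau)\big|_{t=0}=q^{\sum_v c(v)}\,\sigma(\tau).
\end{equation}
The second identity follows from~\eqref{eq:lambert} and the uniqueness of the factorization. We call the coefficient of a monomial $q^it^j\xi^k$ \emph{singular} if $i<0$.

\begin{proposition}\label{pr:sing}
The singular coefficients of $U_t(\tau)$ and $\sigma_t(\tau)$ lie in $\sP(\tau)$. If $\tau$ is overfull, then the coefficients of $\sigma(\tau)$ lie in $\sP(\tau)$.
\end{proposition}

\begin{proof}
Fix $t,\xi\neq0$. In each degree, $W$ is a rational function of $q$ with poles only at $q^2+4t\xi=0$, and its expansion in $t$ is its expansion at $q=\infty$. By Lemma~\ref{lem:collision}(1), it is a polynomial in $q$ modulo $\sP$. So the singular coefficients of $\widehat W(\tau)$ lie in $\sP(\tau)$. By~\eqref{eq:fact} and induction on $\chi$, the same holds for $U_t(\tau)+\sigma_t(\tau)$. It therefore holds for both the positive and the negative part of this sum.

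This argument is unchanged if each vertex $v$ of $\tau$ has its own variable $q_v$, inherited by the vertices of the bi-colored graphs. At $t=0$ we then get $\prod_v q_v^{c(v)}\sigma(\tau)$, which proves the second statement.
\end{proof}

This proves Theorem~\ref{th:in}, and one inclusion of Theorem~\ref{th:main}. For instance, in genus $2$ without legs, the coefficient of $q^{-2}t^2\xi^{-1}$ in $\sigma_t$ is Mumford's relation $-\frac13(5\kappa_1-\delta_0-7\delta_1)$.

\begin{remark}\label{rem:conv}
By Proposition~\ref{pr:sing}, a term of~\eqref{eq:rec} with an overfull vertex is a PFZ relation. For $|Z|\leq2g-2$, the terms displayed in~\eqref{eq:rt} have no overfull vertex. So omitting graphs with an overfull vertex, at any stage of the recursion, changes the Hodge relations of genus $g$ only by elements of $\sB_g$. By Corollary~\ref{cor:lambda}, the same holds if each $\Lambda_v$ is truncated to a polynomial. The proofs of Theorems~\ref{th:in}--\ref{th:iota} are insensitive to such changes.
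\end{remark}

\subsection{The dependence on $t$}

A type is \emph{simple} if it is connected, its poles have label $-1$, and $\fR=0$. We write $(\tau,3)$ for $\tau$ with a new leg labelled $3$, that is, with a new double zero. For a pole $p$, let $\tau_p$ be obtained by changing the label of $p$ to $1$.

\begin{proposition}\label{pr:evol}
For every simple type we have
$$2\,\partial_t\sigma_t(\tau)=\pi_*\sigma_t(\tau,3)+\sum_{p}\sigma_t(\tau_p)+\sum_\Gamma\frac{\zeta_{\Gamma*}\big(\sigma_t(\tau')\otimes\sigma_t(\tau'')\big)}{|\Aut\Gamma|}.$$
The last sum is over stable graphs with two vertices and one edge. The simple types $\tau'$ and $\tau''$ are obtained by labelling both half-edges by $1$.
\end{proposition}

\begin{proof}
In this proof we allow types and bi-colored graphs to have one unstable vertex, of genus $0$ and valence $2$. We put $\cS_{0,2}=\QQ$, and $\zeta_{\Gamma*}$ contracts this vertex. The functions defined so far are extended by $0$. For such a function $f$, set
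$$(Df)(\tau)=\sum_v\pi_*f(\text{$\tau$ with a new leg labelled $3$ at $v$})-2\,\partial_tf(\tau).$$
If $\tau$ has an unstable vertex, then only that vertex contributes. We have $D(f*h)=Df*h+f*Dh$.

We apply Lemma~\ref{lem:var} to the derivative $2\partial_t$, so $h=y^2$. Its hypothesis holds, because $b=t+\xi/(y\tilde y)$, $L1=1/t$ and $L(1/y)=0$. Define $\rho_\pm$ on an unstable vertex with labels $a,a'$ by
$$\rho_+(a,a')=-\Res_{y=\infty}\frac{y^{a+a'+1}dy}Q,\qquad\rho_-(a,a')=-\Res_{y=0}\frac{y^{a+a'+1}dy}Q,$$
and by $0$ on all other types. Then $\rho_+$ is positive, $\rho_-$ is negative, and their sum is the value of $W$ on a rational vertex with labels $a,a',3$. For $a>0$ we have the finite sums
$$L\epsilon_a=\sum_{k>0}k\,\rho_+(a,-k)\,\epsilon_k,\qquad L\epsilon_{-a}=\sum_{k>0}k\,\rho_-(k,-a)\,\epsilon_{-k}.$$
So Lemma~\ref{lem:var} says that $DW=\rho_+*W+W*\rho_-$.

The lemma also applies to $O^0$, with the operator $L^0=L|_{\xi=0}$. Subtracting, we get $DW^\flat=\rho^\flat_+*W^\flat+W^\flat*\rho_-$. Here $\rho_+^\flat$ differs from $\rho_+$ only on connected types without poles. On the unstable ones it equals $\rho_+-\rho_+|_{\xi=0}$. On the stable ones it equals $\sum_iO^0(\ldots,(L-L^0)\epsilon_{a_i},\ldots)$. In both cases it is divisible by $\xi$. Therefore $\widehat\rho_+=\xi^\nu\rho_+^\flat$ is positive, and with $\widehat\rho_-=\xi^\nu\rho_-$ we have
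$$D\widehat W=\widehat\rho_+*\widehat W+\widehat W*\widehat\rho_- .$$

We have $\rho_-(-1,-1)=1/\xi$, while $\rho_-=O(\xi^{-2})$ on every other pair of poles. So $\widehat\rho_--\rho_0$ is negative, where $\rho_0$ equals $1$ on the unstable vertex with labels $(-1,-1)$ and $\fR=0$, and $0$ elsewhere. Substituting~\eqref{eq:fact}, we find
$$(DU_t-\widehat\rho_+*U_t-U_t*\rho_0)*\sigma_t+U_t*(D\sigma_t-\sigma_t*\widehat\rho_-+\rho_0*\sigma_t)=0 .$$
The first bracket is positive and the second is negative. By Lemma~\ref{lem:birkhoff}(3), the second vanishes.

We evaluate it on a simple type. The term $\sigma_t*\widehat\rho_-$ is $0$, because $\rho_-(k,-1)=0$ for $k>0$. In $\rho_0*\sigma_t$, the lower vertex has either a pole and an edge, or two edges. In the second case, $\fR^\bot=0$ exactly when this vertex separates the graph. This gives the two sums of the statement.
\end{proof}

\section{Computation of the PFZ relations}

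The converse statements all follow from the next proposition.

\begin{proposition}\label{pr:key}
Let $\cR^d_{g,A}$ be a PFZ relation, and let $0\leq\ell\leq|A|$ satisfy $d\leq g+\ell$. Let $\sJ$ be a closed system which contains:
\begin{enumerate}
\item the coefficients of $\sigma(\tau)$ for all overfull simple types of genus at most $g$ with at most $\ell$ poles;
\item the relations $\cR^{d'}_{g',A'}$ with $g'\leq g$ and $d'<d$.
\end{enumerate}
Then $\sJ$ contains $\cR^d_{g,A}$.
\end{proposition}

\begin{proof}
Let $\tau$ be a simple type of genus at most $g$ with $\ell'\leq\ell$ poles. All singular coefficients of $\sigma_t(\tau)$ lie in $\sJ$. For the terms in $t^0$ this follows from~\eqref{eq:fact} and (1). For the others it follows from Proposition~\ref{pr:evol}, by induction on the exponent of $t$.

Now consider the part of degree $d$ of $\widehat W(\tau)=(U_t*\sigma_t)(\tau)$. A graph with two non-empty levels has an edge. By Proposition~\ref{pr:sing}, its singular coefficients are push-forwards of PFZ relations of degree smaller than $d$. They lie in $\sJ$ by (2) and Lemma~\ref{lem:P}. The term $U_t(\tau)$ is positive, and $\nu(\tau)=\ell'-1$. So the part of degree $d$ of $\xi^{\ell'}W(\tau)$ has the following property:
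\begin{equation}\label{eq:gap}
\text{the coefficient of $q^it^j\xi^k$ lies in $\sJ$ whenever $i<0$ and $k\leq0$.}
\end{equation}

Put $m=|A|-\ell$. Let $w=\Omega^d_g(f_1,\ldots,f_n)$ be the graph sum with both roots and the following insertions. At the legs with $A_i=0$ we insert $1$. At $m$ of the other legs we insert $y+q/2t$. At the remaining $\ell$ legs we insert $x''=t+\xi\epsilon_{-1}$. Then $w$ is a combination of the classes $\xi^{\ell'}W(\tau)$ with coefficients in $\QQ[q,t^{\pm1}]$, so it satisfies~\eqref{eq:gap}. By~\eqref{eq:hom}, its monomials satisfy
$$i\equiv m\pmod2,\qquad k=\frac{m-i}2-d .$$

Set $t=1$ and $\xi=-1/4$, and view $w$ as a rational function of $q$ with values in $(\cS^d_{g,n}/\sJ^d_{g,n})\otimes\CC$. By~\eqref{eq:gap} and parity, its expansion at infinity has no term $q^i$ with $-(2d-m+1)\leq i<0$. Since $d\leq g+\ell$, we have
$$2K=3d-g+1-m-\ell\leq2d-m+1 .$$
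So the sum of the polar parts of $w$ is $O(q^{-2K-1})$ at infinity.

The only poles of $w$ are $q=\pm1$. There the roots collide at $-q/2$, where $y+q/2$ and $x''$ both vanish simply. By Lemma~\ref{lem:collision}(2), the sum of the polar parts has the form $N(q)/(q^2-1)^K$ for a polynomial $N$, and $N(1)$ is a non-zero multiple of $\cR^d_{g,A}$. The bound at infinity forces $N=0$.
\end{proof}

\begin{lemma}\label{lem:K}
A closed system which contains the relations $\cR^d_{g,A}$ with $K=1$ contains all relations $\cR^d_{g,A}$ of the same genus and degree.
\end{lemma}

\begin{proof}
Replacing $A$ by $(A,1,1)$ lowers $K$ by $1$. Multiply $\cR^d_{g,(A,1,1)}$ by the divisor where the last two points collide, and forget one of them. For the cubic we have $\Omega_0(y,y,y)=\varepsilon$ and $\Omega_0(y,y,1)=0$, so the result is $\cR^d_{g,(A,0)}=\pi^*\cR^d_{g,A}$. Multiplying by $\psi_{n+1}$ and pushing forward gives $(2g-2+n)\cR^d_{g,A}$.
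\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $\sJ$ be generated by the overfull simple types. We prove that $\cR^d_{g,A}\in\sJ$ by induction on $d$. By Lemma~\ref{lem:K} we may assume that $K=1$. Then $g+|A|=3d-1\geq d$, so Proposition~\ref{pr:key} applies with $\ell=|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:part}]
Let $\sJ$ be the closed system generated by $\sB_g$ and the $\cR^d_{g,A}$ with $d\leq g$. By Lemma~\ref{lem:P}, it contains $\sP^d_{g,n}$ for $d\leq g$. If $|Z|\geq2g-1$, then every bi-colored graph has an overfull vertex. So by Proposition~\ref{pr:sing}, equation~\eqref{eq:rt} holds modulo $\sB_g$ for these $Z$, with no further terms.

\medskip
\noindent\underline{\textit{The inclusion $\sJ\subset\sH_g+\sB_g$.}} By~\eqref{eq:rt} and induction on $|Z|$, the system $\sH_g+\sB_g$ contains the coefficients of $\sigma(g,Z)$ for all $|Z|\geq2g-1$. It contains those of the overfull types of smaller genus by Proposition~\ref{pr:sing}. We conclude by Proposition~\ref{pr:key} with $\ell=0$ and induction on $d\leq g$.

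\medskip
\noindent\underline{\textit{The inclusion $\sH_g\subset\sJ$.}} Take a genus $G>|Z|$, and discard from $\Lambda\,\sigma(G,Z)$ the graphs with no vertex of genus $G$. The truncation in~\eqref{eq:rt} has no effect in this range. So the result is a monic polynomial $\alpha^{\rm rt}(Z)$ in $\xi$, whose coefficients are combinations of graphs with rational tails that do not depend on $G$. We view it in genus $g$. It satisfies~\eqref{eq:rt} without truncation, and $\alpha^{\rm rt}(Z,0)=\pi^*\alpha^{\rm rt}(Z)$.

Consider families of negative series $\eta(Z)$, indexed by $|Z|\geq2g-1$, with coefficients in $\cS_{g,n}/\sJ_{g,n}$ and of total degree $|Z|-g$. Call such a family \emph{admissible} if it is compatible with permutations, satisfies~\eqref{eq:rt}, and satisfies $\eta(Z,0)=\pi^*\eta(Z)$. The family $\sigma(g,Z)$ is admissible by Lemma~\ref{lem:prop}. Its coefficients of degree at most $g$ vanish by Proposition~\ref{pr:sing}.

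Let $\eta$ be admissible, and suppose that its coefficients of degree smaller than some $d>g$ vanish. Then~\eqref{eq:rt} gives $\eta^d(Z+e_i)=\eta^d(Z)$ whenever $|Z|+1<g+d$, and in particular when $|Z|=2g-1$. So $\eta^d(Z)$ depends only on $n$ in the range $|Z|<g+d$. It is the pull-back of $y_d=\eta^d((2g-1))\in\cS_{g,1}/\sJ_{g,1}$ through any one of the markings. Therefore $[y_d\,\xi^{-d}\alpha^{\rm rt}(Z)/\Lambda]_-$ is an admissible family with the same coefficients of degree at most $d$ as $\eta$. Subtracting it and iterating, we obtain
$$\sigma(g,Z)\equiv\big[Y\,\alpha^{\rm rt}(Z)/\Lambda\big]_-\pmod{\sJ},\qquad Y=\sum_{d>g}y_d\,\xi^{-d}.$$

Take $Z=(1,2,\ldots,2)$, of length $g$ and size $2g-1$. The series in brackets is already negative. So $Y\alpha^{\rm rt}(Z)$ is positive modulo $\sJ$, by Lemma~\ref{lem:prop}(2). We forget the last $g-1$ points. The push-forward of $\alpha^{\rm rt}(Z)$ is a polynomial of degree $g$ with leading coefficient $2^{g-1}g!$. This is~\cite[Proposition~3.3]{PolSau}, where this number is computed on curves with rational tails. The product of this polynomial with $Y$ is both positive and negative modulo $\sJ$. Hence it vanishes, and $Y\equiv0$.

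\medskip
\noindent\underline{\textit{Degree $g+1$.}} Let $C$ be a smooth curve of genus $G\geq1$, and let $C[n]\to\oM_{G,n}$ be its Fulton--MacPherson space. By~\cite{FulMac}, $H^*(C[n])$ is the direct sum of $H^*(C^n)$ and of copies of $H^*(C^m)$ with $m<n$, multiplied by monomials in the boundary divisors which do not depend on $G$. By Weyl's theorems, the ${\rm Sp}(2G)$-invariants of $H^*(C^m)$ are spanned by the products of point classes and diagonals $D_{ij}$ with disjoint indices, and these products are independent if $m\leq2G+1$.

We thus have a spanning set of $H^*(C[n])^{\rm Sp}$, which is a basis when $n\leq2G+1$. Products, the maps $\pi_*$, $\pi^*$ and $j_{I*}$, and the pull-backs of decorated graphs are expressed in it by formulas which are polynomial in $G$. Take the vector space with this set as a basis, and put $G=g$ in the formulas. This defines algebras $T_n$ and morphisms
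$$\cS_{g,n}\to T_n\to H^*(C[n])\qquad\text{($C$ of genus $g$)}$$
compatible with these operations. Indeed, the identities to be checked in $T_n$ are polynomial in $G$ and hold for large $G$. The second morphism is injective for $n\leq2g+1$.

The first morphism kills the $\lambda$ classes and the graphs with no vertex of genus $g$, so it kills $\sB_g$. By injectivity it kills the Hodge relations with $n\leq2g-1$. The other Hodge relations are pull-backs of these, so it kills $\sH_g$.

On the other hand, let $(a_i)=(1,\ldots,1,-2g-1)$ have length $2g+2$. The corresponding double ramification relation of degree $g+1$ is a PFZ relation~\cite[Section~6]{ClaJan}. Its image in $T_{2g+2}$ is a non-zero multiple of $\Theta^{g+1}$, where $\Theta$ equals $-\sum_{i<j}a_ia_jD_{ij}$ plus a combination of point classes. The coefficient of $D_{12}D_{34}\cdots D_{2g+1,2g+2}$ in $\Theta^{g+1}$ is $\pm(g+1)!\prod a_i$, which is not $0$.
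\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iota}]
The system $\sP$ is stable under $\iota^*$ by Lemma~\ref{lem:P}, and it contains the Hodge relations. Let $\sJ$ be another closed system with these two properties. We prove that $\cR^d_{g,A}\in\sJ$ by induction on $d$. By Lemma~\ref{lem:K} we may assume that $K=1$.

Put $G=g+|A|=3d-1$. Since $d\leq G$, Theorem~\ref{th:part} shows that $\cR^d_{G,(0,\ldots,0)}$ lies in $\sH_G+\sB_G$. In genus $G$ and degree $d$, the system $\sB_G$ is spanned by push-forwards of PFZ relations of degree smaller than $d$. Hence $\cR^d_{G,(0,\ldots,0)}\in\sJ$. For the cubic we have $\Omega^0_1(1)=2$ and $\Omega^0_1(y)=0$, so $\iota^*$ inserts $2y$ at the new marking. Applying $\iota^*$ exactly $|A|$ times gives $2^{|A|}\cR^d_{g,A}$, up to the order of the markings.
\end{proof}

\end{document}
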